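# A short direct proof of the Bartsch–Li–Zou existence theorem for Sobolev critical Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bartsch, Li and Zou on normalized ground states of Sobolev critical Schrödinger systems, in all three mass regimes and with the original explicit constants. The proof is a direct minimization based on one semicontinuity lemma. We also determine exactly when the threshold coupling is positive, which disproves a conjecture of these authors, and we correct their statement at the threshold itself.

## 1. Results

Let $N\in\{3,4\}$, $a,b>0$ and $\alpha,\beta>1$. Put
$$q=\frac{2N}{N-2},\qquad p=\alpha+\beta,\qquad \gamma=\frac{N(p-2)}2,$$
and assume $p<q$. Then $0<\gamma<p$, and $\gamma-2$ has the sign of $p-2-4/N$. We seek $w=(u,v)\in H=H^1(\mathbb R^N,\mathbb R^2)$ and $\lambda_1,\lambda_2\in\mathbb R$ with
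$$
\begin{cases}
-\Delta u+\lambda_1u=|u|^{q-2}u+\nu\alpha|u|^{\alpha-2}u|v|^\beta,\\
-\Delta v+\lambda_2v=|v|^{q-2}v+\nu\beta|u|^\alpha|v|^{\beta-2}v,\\
w\in T:=\{\|u\|_2=a,\ \|v\|_2=b\}.
\end{cases}\tag{1}
$$
Write
$$A=\|\nabla u\|_2^2+\|\nabla v\|_2^2,\qquad B=\|u\|_q^q+\|v\|_q^q,\qquad C=\int|u|^\alpha|v|^\beta,$$
$$I=\tfrac12A-\tfrac1qB-\nu C,\qquad P=A-B-\gamma\nu C .$$
These functionals are $C^1$ on $H$. We add a subscript $\nu$ when needed.

As in [1], a *ground state* is a solution of (1) that attains
$$m(\nu)=\inf\{I(w):w\in T,\ P(w)=0\}.$$
It is of *mountain pass type* if, for all small $r_0>0$,
$$m(\nu)=\inf_{\xi}\max_{s\in[0,1]}I(\xi(s))>r_0/2,$$
where $\xi$ ranges over the continuous paths in $T$ from $\{A\le r_0\}$ to $\{I\le0\}$. Note that $I\le r_0/2$ at both ends of such a path.

Let $S$ be the best Sobolev constant, $\sigma=S^{N/2}$ and $c_*=\sigma/N$. Let $\mathcal C$ be the best constant in the Gagliardo–Nirenberg inequality
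$$C\le\mathcal C\,(\|u\|_2^2+\|v\|_2^2)^{(p-\gamma)/2}A^{\gamma/2},$$
and put $G=\mathcal C\,(a^2+b^2)^{(p-\gamma)/2}$. If $\gamma<2$, the function $g(r)=r^{2-\gamma}-S^{-q/2}r^{q-\gamma}$ has its maximum at the point $\rho$ given by $\rho^{q-2}=\frac{2-\gamma}{q-\gamma}S^{q/2}$. In this notation, the constants of [1] are
$$\nu_0=\min\Big\{\frac1\gamma,\frac{q+2-\gamma}{2q}\Big\}\frac{g(\rho)}G\quad(\gamma<2),\qquad\qquad \nu_0=\frac1{2G}\quad(\gamma=2).$$

**Theorem 1** (Bartsch–Li–Zou).

**(a)** If $\gamma<2$ and $0<\nu<\nu_0$, there is a ground state, which is a local minimizer of $I$ on $T$.

**(b)** If $N=4$, $\gamma=2$ and $0<\nu<\nu_0$, there is a ground state of mountain pass type.

**(c)** If $\gamma>2$, there is $\nu_1\in[0,\infty)$ such that a ground state of mountain pass type exists for $\nu>\nu_1$, and no ground state exists if $\nu<\nu_1$ or $\nu\le0$. Moreover, $\nu_1=0$ if $N=4$, or if $N=3$ and $|\alpha-\beta|>2$. If $N=3$ and $\alpha,\beta\ge2$, then $\nu_1>0$.

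**(d)** The ground states obtained in (a)–(c) have positive, radial, strictly decreasing components, and $\lambda_1,\lambda_2>0$.

This is [1, Theorem 1.2], with one necessary correction. Part (c) is stated there as existence "if, and only if, $\nu>\nu_1$". When $\nu_1=0$, this is what we prove. When $\nu_1>0$, it also asserts nonexistence at $\nu=\nu_1$. The abstract of [1] does not make that assertion, and the following new result shows that it is false.

**Theorem 2.** Let $N=3$ and $\gamma>2$. If $|\alpha-\beta|\le2$, then $\nu_1>0$. If $|\alpha-\beta|<2$, a ground state exists also at $\nu=\nu_1$.

Thus $\nu_1>0$ exactly when $N=3$ and $|\alpha-\beta|\le2$. The conjecture in [1, Remark 1.3(b)], that $\nu_1=0$ whenever $\min\{\alpha,\beta\}<2$, fails for example at $\alpha=\beta=7/4$.

For $\gamma>2$, the only case in which we do not decide existence is $N=3$, $|\alpha-\beta|=2$, $\nu=\nu_1$. We do not discuss the separate asymptotic theorems of [1].

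### Previous proofs

The proof in [1] takes a compactness proposition and sixteen lemmas. It decomposes the Pohozaev manifold and constructs special Palais–Smale sequences. It then proves their convergence using monotonicity of the level in the masses, obtained by gluing, and asymptotic estimates for cut-off bubbles. The recent weighted version by Rai and Goel [2] follows the same scheme.

Simpler arguments are known for parts of the problem. Bieganowski and Mederski [3] replaced the mass constraint by an inequality. Mederski and Schino [4] did so for systems of at least mass-critical growth, recovering both masses for large coupling. Zhang, Zhong and Zhou [5] proved (a) by direct minimization, but obtained the ground state property only for $\nu$ below an unspecified constant. We use the same relaxation, and the minimization in Section 3 is essentially theirs.

### What is simpler here

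Sections 2–5 prove all of Theorem 1. They use no Palais–Smale sequence, Ekeland or minimax principle, manifold structure on $\{P=0\}$, or monotonicity in the masses. The main simplifications are these.

- All compactness comes from one fact: $A-B$ is weakly lower semicontinuous on $\{B\le\sigma\}$.
- In (a), a concavity argument gives the ground state property on an explicit range larger than $(0,\nu_0)$.
- Parts (b) and (c) are proved together. The single inequality (7) gives boundedness and excludes both zero and semitrivial limits.
- The strict energy inequality follows from one test pair and a tangent-line estimate.

We use the following classical tools: the sharp Sobolev inequality and its extremal, the basic rearrangement inequalities, the Brezis–Lieb lemma, the strong maximum principle (all in [6]), and compactness of $H^1_{\rm rad}\subset L^p$ for $2<p<q$ [7].

Lemma 1 adapts Lieb's argument in [8, Lemma 1.2]. Lemma 2 includes a test-function proof of the Liouville property [9, Lemma A.2]. Maximizing over dilations is a standard reduction; see [10].

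## 2. Two lemmas

Let $D=\{w\in H:\|u\|_2\le a,\ \|v\|_2\le b\}$. Let $D^*\subset D$ consist of the pairs of nonnegative, radial, nonincreasing functions. Schwarz rearrangement maps $D$ to $D^*$. It preserves $B$, does not increase $A$, and does not decrease $C$.

The dilation $t\star w=t^{N/2}w(t\,\cdot)$, $t>0$, preserves $T$, $D$ and $D^*$. With $A,B,C$ evaluated at $w$,
$$
\begin{gathered}
I(t\star w)=\frac{t^2}2A-\frac{t^q}qB-\nu t^\gamma C,\qquad
t\frac{d}{dt}I(t\star w)=P(t\star w)=t^2\psi_w(t),\\
\psi_w(t):=A-t^{q-2}B-\gamma\nu t^{\gamma-2}C .
\end{gathered}\tag{2}
$$

Sobolev's inequality and the strict subadditivity of $s^{2/q}$ give
$$SB^{2/q}\le A,\qquad\text{that is,}\qquad B\le(B/\sigma)^{2/N}A,\tag{3}$$
with strict inequality if $u\ne0$ and $v\ne0$. In particular, $A\le\sigma$ implies $B\le\sigma$, and $B\le\sigma$ implies $B\le A$.

For $\nu>0$ we have
$$P\ge A-(A/S)^{q/2}-\gamma\nu GA^{\gamma/2}\qquad\text{on }D.\tag{4}$$
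Finally, $C\le\|u\|_p^\alpha\|v\|_p^\beta$. By interpolation between $L^2$ and $L^q$, *$C$ is bounded on $D\cap\{B\le\sigma\}$*.

**Lemma 1.** Let $w_n\in D^*$ be bounded in $H$, with $B(w_n)\le\sigma$. Along a subsequence, $w_n\rightharpoonup w\in D^*$, $C(w_n)\to C(w)$, and $F(w)\le\liminf F(w_n)$ for each $F\in\{A,B,I,P\}$.

*Proof.* By radial compactness we may assume $w_n\to w$ weakly in $H$, strongly in $L^p$, and almost everywhere. Then $w\in D^*$ and $C(w_n)\to C(w)$.

Put $z_n=w_n-w$. Weak convergence and the Brezis–Lieb lemma give
$$A(w_n)=A(w)+A(z_n)+o(1),\qquad B(w_n)=B(w)+B(z_n)+o(1).$$
Hence $\limsup B(z_n)\le\sigma$, and (3) gives $B(z_n)\le A(z_n)+o(1)$. So $A$, $B$ and $A-B$ are lower semicontinuous along the sequence. The same follows for $I=\frac12(A-B)+\frac1NB-\nu C$ and for $P$. ∎

**Lemma 2.** Let $\nu>0$ and $w\in D^*$ with $C(w)>0$. Suppose that $w$ is a local minimizer on $D$ of a functional $F$ that is $C^1$ near $w$ and satisfies $F'(w)=I'(w)$. Then $w$ lies in $T$, solves (1), and has the properties in (d).

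*Proof.* Both components are nonzero. Varying $u$ alone gives
$$-\Delta u+\lambda_1u=f:=u^{q-1}+\nu\alpha u^{\alpha-1}v^\beta,$$
with $\lambda_1=0$ if $\|u\|_2<a$.

Suppose $\lambda_1\le0$. Test the equation with $\varphi(x/R)$, where $0\le\varphi\in C_c^\infty$ equals $1$ on the unit ball. Since $N\le4$,
$$\int_{|x|<R}f\le R^{N/2-2}\|\Delta\varphi\|_2\,\|u\|_{L^2(|x|>R)}\to0\qquad(R\to\infty).$$
This contradicts $u\neq0$. So $\lambda_1>0$, and therefore $\|u\|_2=a$.

Both $u$ and $f$ are radial and nonincreasing. Thus on $\{x_1>0\}$, the function $-\partial_1u$ is a nonnegative, nonzero distributional supersolution for $-\Delta+\lambda_1$. It is positive by the strong maximum principle. Hence $u$ is strictly decreasing, and so positive. The same argument applies to $v$. ∎

## 3. The case $\gamma<2$

We prove (a), with (d), whenever $0<\nu<g(\rho)/(\gamma G)$. This range contains $(0,\nu_0)$, strictly because $(2-\gamma)(q-\gamma)>0$. By (4),
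$$P\ge\rho^\gamma\big(g(\rho)-\gamma\nu G\big)>0\qquad\text{on }D\cap\{A=\rho^2\}.\tag{5}$$

Let $X=D\cap\{A\le\rho^2\}$. Since $\rho^2<\sigma$, we have $B\le A<\sigma$ on $X$. By rearrangement and Lemma 1, $I$ attains its minimum over $X$ at some $w\in D^*$.

This minimum is negative, as one sees by taking small $t$ in (2) for any pair in $D$ with $C>0$. Since $I\ge A/N-\nu C$ on $X$, it follows that $C(w)>0$.

If $A(w)=\rho^2$, then (2) and (5) give $I(t\star w)<I(w)$ for $t$ slightly below $1$, which is impossible. So $A(w)<\rho^2$. Hence $w$ is a local minimizer of $I$ on $D$, and $P(w)=0$ by (2). Lemma 2 applies with $F=I$.

It remains to show that $I(z)\ge I(w)$ whenever $z\in T$ and $P(z)=0$. This is clear if $z\in X$. Otherwise $t_0=\rho/\sqrt{A(z)}<1$. The function $\psi_z$ is concave in $\log t$, positive at $t_0$ by (5), and zero at $1$. It is therefore positive on $[t_0,1)$, and
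$$I(z)>I(t_0\star z)\ge I(w).$$
So $w$ is a ground state. ∎

## 4. The case $\gamma\ge2$

In this section $\nu>0$, and $2\nu G<1$ if $\gamma=2$. By (4), for all small $r_0>0$,
$$P>0\qquad\text{on }D\cap\{0<A\le r_0\}.\tag{6}$$

For $w\in D\setminus\{0\}$, the function $\psi_w$ is positive near $0$, has negative derivative, and tends to $-\infty$. Let $\tau(w)$ be its unique zero, and put
$$J(w)=\max_{t>0}I(t\star w)=I(\tau(w)\star w),\qquad \mu(\nu)=\inf_{D\setminus\{0\}}J .$$
Then $\mu(\nu)\le m(\nu)$. The functional $J$ is invariant under dilation and does not increase under rearrangement.

By the implicit function theorem, $\tau$ and $J$ are $C^1$ functions of $(A,B,C)$. Since the $t$-derivative of $I(t\star w)$ vanishes at $\tau(w)$, we have $J'(w)=I'(w)$ whenever $\tau(w)=1$.

We also use
$$E:=I-\tfrac12P=\tfrac1NB+\big(\tfrac\gamma2-1\big)\nu C .$$
For $w\ne0$, the function $E(t\star w)$ is positive and increasing in $t$.

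**Lemma 3.** Suppose that $w\in D^*$ satisfies $C(w)>0$, $P(w)\le0$ and $E(w)\le\mu(\nu)$. Then $z=\tau(w)\star w$ is a ground state of mountain pass type, with energy $\mu(\nu)$ and the properties in (d).

*Proof.* Since $P(w)\le0$, we have $\tau(w)\le1$. Hence
$$J(z)=I(z)=E(z)\le E(w)\le\mu(\nu).$$
So $z$ minimizes $J$, and Lemma 2 applies with $F=J$. In particular $z\in T$, so $z$ is a ground state and $m(\nu)=\mu(\nu)=E(z)>0$.

Take $r_0<2m(\nu)$ as in (6). A path in $T$ from $\{A\le r_0\}$ to $\{I\le0\}$ starts with $P>0$ and ends with $P=2(I-E)<0$. It therefore meets $\{P=0\}$, where $I\ge m(\nu)$. On a sufficiently large compact subinterval of $(0,\infty)$, the path $t\mapsto t\star z$ is admissible and has maximum $m(\nu)$. ∎

**Lemma 4.** If $\mu(\nu)<c_*$, there is a pair $w$ as in Lemma 3.

*Proof.* Rearrange and then dilate a minimizing sequence for $J$. This gives $w_n\in D^*\setminus\{0\}$ with $P(w_n)=0$ and $E(w_n)=J(w_n)\to\mu(\nu)$.

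Since $B\le NE$, there is $\theta<1$ with $B(w_n)\le\theta\sigma$ for large $n$. By (3),
$$\gamma\nu C(w_n)=A(w_n)-B(w_n)\ge(1-\theta^{2/N})A(w_n).\tag{7}$$
As $C(w_n)$ is bounded, so is $A(w_n)$. As $A(w_n)>r_0$ by (6), $C(w_n)$ is bounded away from zero. The limit provided by Lemma 1 has all the required properties. ∎

From now on, constants implicit in $\lesssim$ and $\gtrsim$ depend only on $N,a,b,\alpha,\beta$.

**Lemma 5.** If $N=4$, or if $N=3$ and $|\alpha-\beta|>2$, then $\mu(\nu)<c_*$.

*Proof.* By symmetry assume $\alpha\ge\beta$. Let $U=c_N(1+|x|^2)^{-(N-2)/2}$ be the Sobolev extremal with $\|\nabla U\|_2^2=\|U\|_q^q=\sigma$.

For small $h>0$ put $z=(U-h)_+$. Then $\|\nabla z\|_2^2\le\sigma$ and $\|z\|_p\gtrsim1$. Convexity of $s\mapsto s_+^q$ gives $z^q\ge U^q-qhU^{q-1}$. Since $U^{q-1}\in L^1$, it follows that $\|z\|_q^q\ge(1-Kh)\sigma$ for a constant $K$.

The support of $z$ has radius $\lesssim h^{-1/(N-2)}$. Hence $\|z\|_2^2\lesssim h^{-1}$ if $N=3$, and $\|z\|_2^2\lesssim|\log h|$ if $N=4$. Set
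$$\varepsilon=a/\|z\|_2,\qquad u=\varepsilon^{-(N-2)/2}z(\cdot/\varepsilon),\qquad w=(u,\sqrt h\,u).$$
Then $\|u\|_2=a$, so $w\in D$ for small $h$. Moreover $A(w)\le(1+h)\sigma$, $B(w)\ge(1-Kh)\sigma$, and
$$C(w)=h^{\beta/2}\varepsilon^{p-\gamma}\|z\|_p^p\gtrsim
\begin{cases}h^{3/2-(\alpha-\beta)/4},&N=3,\\ h^{\beta/2}|\log h|^{-(4-p)/2},&N=4.\end{cases}$$
In the first case $\alpha-\beta>2$, and in the second $\beta\le p/2<2$. So $C(w)/h\to\infty$ as $h\to0$.

Let $h$ be small. For $t\le\frac12$ we have $I(t\star w)\le(1+h)\sigma/8<c_*$. For $t\ge\frac12$,
$$I(t\star w)\le\sigma\max_{s>0}\Big(\frac{1+h}2s^2-\frac{1-Kh}qs^q\Big)-2^{-\gamma}\nu C(w)
=c_*+O(h)-2^{-\gamma}\nu C(w)<c_* .$$
Thus $J(w)<c_*$. ∎

Lemmas 3–5 prove (b), with (d).

## 5. The threshold

Let $\gamma>2$. We prove (c), with (d).

**Existence.** For fixed $w\in D\setminus\{0\}$, the value $J_\nu(w)$ is continuous and nonincreasing in $\nu>0$. If $C(w)>0$, it is strictly decreasing, and
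$$J_\nu(w)\le\max_{t>0}\big(\tfrac12t^2A-\nu t^\gamma C\big)\to0\qquad(\nu\to\infty).$$
Therefore
$$\{\nu>0:\mu(\nu)<c_*\}=\bigcup_w\{\nu>0:J_\nu(w)<c_*\}=(\nu_1,\infty)$$
for some $\nu_1\in[0,\infty)$. In particular, $\mu(\nu_1)\ge c_*$ if $\nu_1>0$.

Lemmas 3 and 4 give the required ground state for every $\nu>\nu_1$. Lemma 5 gives $\nu_1=0$ in the stated cases.

**Nonexistence.** We first show that $m(\nu)\le c_*$ for every real $\nu$. Fix $(u,v)\in T$ and put $w^s=(u,s\star v)\in T$. As $s\to0$,
$$(A,B,C)(w^s)\to(\|\nabla u\|_2^2,\ \|u\|_q^q,\ 0).$$
So $\psi_{w^s}$ converges locally uniformly on $(0,\infty)$ to $\|\nabla u\|_2^2-t^{q-2}\|u\|_q^q$. This limit changes sign at its zero $t_0$, so $\psi_{w^s}$ has a zero $t_s\to t_0$. Hence
$$m(\nu)\le\lim_{s\to0}I(t_s\star w^s)=\frac1N\Big(\frac{\|\nabla u\|_2}{\|u\|_q}\Big)^N .$$
The infimum of the right side over $u$ is $c_*$.

Now let $\nu\le0$ or $\nu<\nu_1$, and let $w\in T$ satisfy $P(w)=0$.

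- If $\nu C(w)\le0$, then $A\le B$. The strict form of (3) gives $B>\sigma$, and hence $A>\sigma$. Thus
$$I(w)=I(w)-\tfrac1qP(w)=\tfrac1NA-\big(1-\tfrac\gamma q\big)\nu C>c_* .$$
- Otherwise $0<\nu<\nu_1$ and $C(w)>0$. Then $I_\nu(w)=J_\nu(w)>J_{\nu_1}(w)\ge c_*$.

In both cases $I(w)>m(\nu)$, so there is no ground state.

**Positivity of $\nu_1$.** This step shortens [1, Lemma 2.9(c)]. Let $N=3$ and $\nu>\nu_1$, and let $(u,v)$ be the ground state constructed above. It satisfies $C>0$ and $B\le3\mu(\nu)<\sigma$.

Interchanging $(u,a,\alpha)$ and $(v,b,\beta)$ if necessary, assume $\|v\|_6^6\le\sigma/2$. Applied to each component, (3) gives
$$\|u\|_6^6\le\|\nabla u\|_2^2,\qquad \|v\|_6^6\le2^{-2/3}\|\nabla v\|_2^2 .$$
Testing the two equations in (1) with $u$ and $v$ now yields $\lambda_1a^2\le\alpha\nu C$ and $(1-2^{-2/3})\|\nabla v\|_2^2\le\beta\nu C$. Hence
$$\lambda_1\lesssim\nu C,\qquad\|v\|_6^2\lesssim\nu C.\tag{8}$$

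If $\alpha,\beta\ge2$, then $s=6\alpha/(6-\beta)$ lies in $[2,6]$, so $\|u\|_s\lesssim1$. Hölder's inequality gives
$$C\le\|u\|_s^\alpha\|v\|_6^\beta\lesssim\|v\|_6^2\lesssim\nu C .$$
Thus every $\nu>\nu_1$ satisfies $\nu\gtrsim1$, and so $\nu_1>0$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $N=3$, $\gamma>2$, $|\alpha-\beta|\le2$ and $\nu>\nu_1$. Take $(u,v)$ as in (8), whose derivation did not use $\alpha,\beta\ge2$. Put $\delta=\sqrt{\nu C}$. We replace the Hölder estimate above by pointwise bounds.

A nonnegative radial nonincreasing function $f$ on $\mathbb R^3$ satisfies $\frac{4\pi}3r^3f(r)^s\le\|f\|_s^s$. Taking $s=6$ and $s=2$, and using (8), we get
$$u(r)\lesssim r^{-1/2},\qquad v(r)\lesssim\delta r^{-1/2},\qquad u(r)+v(r)\lesssim r^{-3/2}.\tag{9}$$

Next, fix $r>0$ and let $k=\sqrt{\lambda_1}\lesssim\delta$. The function
$$Y(x)=u(r)\,\frac r{|x|}\,e^{-k(|x|-r)}$$
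solves $-\Delta Y+k^2Y=0$ in $\{|x|>r\}$ and equals $u$ on the boundary. Since $u$ is a supersolution, testing with $(Y-u)_+$ gives $Y\le u$ there. Hence
$$a^2\ge\int_{|x|>r}Y^2=\frac{2\pi r^2u(r)^2}k,\qquad\text{so}\qquad u(r)\lesssim\delta^{1/2}r^{-1}.\tag{10}$$

Suppose $\delta\le1$. Split the integral $C$ at the radii $\delta$ and $1/\delta$. By (9) and (10),
$$C\lesssim\delta^\beta\int_0^\delta r^{2-p/2}\,dr+\delta^{\beta+\alpha/2}\int_\delta^{1/\delta}r^{2-\alpha-\beta/2}\,dr+\int_{1/\delta}^\infty r^{2-3p/2}\,dr .$$
Put $\eta=3-(\alpha-\beta)/2$. The first term is $\lesssim\delta^\eta$, and the third is $\lesssim\delta^\gamma$. The second is $\lesssim\delta^\eta+\delta^\gamma$, unless $\alpha+\beta/2=3$, in which case it equals $2\delta^\gamma|\log\delta|$.

For $\delta>1$ we simply use $C\lesssim1$. Since $1+\gamma/2<\gamma$, in all cases
$$C\lesssim\min\{\delta,1\}^\kappa,\qquad \kappa:=\min\Big\{3-\frac{|\alpha-\beta|}2,\ 1+\frac\gamma2\Big\}\ge2.\tag{11}$$
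In particular $C\lesssim\delta^2=\nu C$. So $\nu\gtrsim1$ for every $\nu>\nu_1$, and $\nu_1>0$.

Finally, let $|\alpha-\beta|<2$, so that $\kappa>2$. Take $\nu^{(n)}\downarrow\nu_1$, and let $w_n\in D^*$ be the corresponding ground states. By (11),
$$0<C(w_n)\lesssim\big(\nu^{(n)}C(w_n)\big)^{\kappa/2},$$
so $C(w_n)$ is bounded away from zero. Also $B(w_n)<\sigma$, so $C(w_n)$ and $A(w_n)=B(w_n)+\gamma\nu^{(n)}C(w_n)$ are bounded.

It follows that $P_{\nu_1}(w_n)\to0$ and $\limsup E_{\nu_1}(w_n)\le c_*$. Lemma 1 gives $w\in D^*$ with
$$C(w)>0,\qquad P_{\nu_1}(w)\le0,\qquad E_{\nu_1}(w)\le c_*\le\mu(\nu_1).$$
By Lemma 3, there is a ground state at $\nu=\nu_1$. ∎
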